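\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}

\title[A short proof of non-local triviality]{A short proof that a $\mathrm{W}^*$-bundle with fixed factorial fibres need not be locally trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mommaerts recently found a $\mathrm{W}^*$-bundle over $\mathbb{N}\cup\{\infty\}$ that is not locally trivial, although each of its fibres is isomorphic to $L\F_\infty$. We deduce the failure of local triviality directly from the definition and one elementary commutator inequality, which we prove. No ultraproducts and no spectral gap theory for bundles are needed. The same argument gives an example that is independent of free probability, and an example with uniform $w$-spectral gap, which answers a question of Mommaerts.
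\end{abstract}
\maketitle

\section{Introduction}
Ozawa's $\mathrm{W}^*$-bundles \cite[Section 5]{Ozawa} describe tracial von Neumann algebras that vary continuously over a compact Hausdorff space $X$. A constant family with fibre $(M,\tau)$ corresponds to the trivial bundle $C_\sigma(X,M)$ of norm-bounded, $\|\cdot\|_2$-continuous functions $X\to M$.

Ozawa showed that a strictly separable bundle over a finite-dimensional space is trivial when every fibre is the hyperfinite $\mathrm{II}_1$ factor $R$ \cite[Corollary 16]{Ozawa}. Evington and Pennig \cite{EP} then defined local triviality and proved that, for fibre $R$, it implies triviality over any base. It remained open whether a bundle whose fibres are copies of a single factor must be locally trivial. Mommaerts \cite[Theorem 1]{Mom} settled this with the following example, in which $L\F_\infty$ sits diagonally in $M_2(L\F_\infty)$.

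\begin{alphathm}[Mommaerts; see Section \ref{sec:main}]\label{thm:A}
Every fibre of the $\mathrm{W}^*$-bundle
\begin{equation}
\N=\{f\in C_\sigma(\mathbb{N}\cup\{\infty\},M_2(L\F_\infty))\mid f(\infty)\in L\F_\infty\}
\end{equation}
is isomorphic to $L\F_\infty$, and $\N$ is not locally trivial.
\end{alphathm}

The proof in \cite{Mom} goes through a new property of bundles, uniform $w$-spectral gap. This property is reformulated using tracial ultraproducts and shown to be local, so that it holds for locally trivial bundles with full fibres. A computation of the ultraproducts then shows that it fails for $\N$.

Here we give a direct proof. A trivialization near $\infty$ produces isomorphisms $\theta_n:L\F_\infty\to M_2(L\F_\infty)$ converging pointwise to the diagonal embedding. The images of three free generators under $\theta_n$ therefore almost commute with $\diag(1,-1)$. A look at reduced words shows that three free generators cannot almost commute with a unitary of trace zero.

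The example is due to Mommaerts, as is the idea of playing fullness against a relative commutant. The estimate on reduced words is a variant of a classical argument of Murray and von Neumann \cite{MvN}. Our contribution is the direct passage from that estimate to the theorem. As in \cite{Mom}, the assertion about the fibres is exactly Voiculescu's isomorphism \cite{Voi}
\begin{equation}\label{eq:voi}
M_2(L\F_\infty)\cong L\F_\infty .
\end{equation}
It plays no part in disproving local triviality, and Example \ref{ex:group} answers the question of Evington and Pennig without it.

The second result in the introduction of \cite{Mom} is not needed for Theorem \ref{thm:A}, but it also has a short direct proof. This removes the separability and metrisability hypotheses of \cite[Theorems 3 and 4.2(2)]{Mom}.

\begin{alphathm}[See Section \ref{sec:gap}]\label{thm:B}
Let $N\subseteq M$ be finite factors, and let $Y$ be a closed, non-open subset of a compact Hausdorff space $X$. The bundle $\{f\in C_\sigma(X,M)\mid f(Y)\subseteq N\}$ has uniform $w$-spectral gap exactly when $N'\cap M=\C1$ and $N$ has $w$-spectral gap in $M$.
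\end{alphathm}

Our proof of Theorem \ref{thm:A} only requires an element commuting with three generators, rather than with the whole fibre at $\infty$. It therefore applies to bundles that the obstruction of \cite{Mom} does not detect, and answers the question in \cite[Remark 4.8]{Mom}.

\begin{alphathm}[See Section \ref{sec:gap}]\label{thm:C}
There is a $\mathrm{W}^*$-bundle over $\mathbb{N}\cup\{\infty\}$, with every fibre isomorphic to $L\F_\infty$, that has uniform $w$-spectral gap and is not locally trivial.
\end{alphathm}

\emph{Outline.} Section \ref{sec:prelim} fixes definitions. The whole proof of Theorem \ref{thm:A} is in Section \ref{sec:main}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:gap}.

\section{Preliminaries}\label{sec:prelim}
Inclusions are unital. We write $\tau$ for the trace of any tracial von Neumann algebra, $\|a\|_2=\tau(a^*a)^{1/2}$, and $(A)_1$ for the norm-unit ball of $A$.

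\subsection{Subtrivial bundles}
All the $\mathrm{W}^*$-bundles that we need have the form
\begin{equation}\label{eq:sub}
\N=\{f\in C_\sigma(X,M)\mid f(Y)\subseteq N\},
\end{equation}
where $Y\subseteq X$ is closed and $N\subseteq M$ are tracial von Neumann algebras. The bundle structure consists of the central subalgebra $C(X)$ of scalar-valued functions and the expectation $E(f)=\tau\circ f$ onto it. We put $\|f\|_{2,X}=\sup_{x\in X}\|f(x)\|_2$.

The \emph{fibre} $\N_x$ is the image of $\N$ under evaluation at $x$. Constant functions show that $\N_x=N$ for $x\in Y$. The functions $ha$, with $a\in M$ and $h\in C(X)$ vanishing on $Y$, show that $\N_x=M$ for $x\notin Y$. When $X=\mathbb{N}\cup\{\infty\}$ and $Y=\{\infty\}$, we denote the bundle \eqref{eq:sub} by $\N(N\subseteq M)$.

\subsection{Local triviality}
An \emph{isomorphism} of bundles over $X$ is a $*$-isomorphism $\alpha$ satisfying $\alpha(C(X))=C(X)$ and $E\circ\alpha=\alpha\circ E$. For closed $Z\subseteq X$, the \emph{restriction} $\N|_Z$ is the quotient of $\N$ by the ideal of functions vanishing on $Z$. Thus $\N|_Z=\{f|_Z\mid f\in\N\}$.

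\begin{definition}[{\cite[Definition 2.10]{EP}}]
The bundle $\N$ is \emph{locally trivial} if each point has a closed neighbourhood $Z$ with $\N|_Z\cong C_\sigma(Z,P)$ for some tracial von Neumann algebra $P$.
\end{definition}

\section{An obstruction to local triviality}\label{sec:main}
The first lemma only spells out the definition; compare \cite[Section 3]{EP}.

\begin{lemma}\label{lem:iso}
If $\N=\N(N\subseteq M)$ is locally trivial, then there are trace-preserving $*$-isomorphisms $\theta_n:N\to M$, defined for all large $n$, such that $\|\theta_n(a)-a\|_2\to0$ for every $a\in N$.
\end{lemma}
\begin{proof}
Take a closed neighbourhood $Z$ of $\infty$ and an isomorphism $\alpha:C_\sigma(Z,P)\to\N|_Z$. On $C(Z)$ it is composition with a homeomorphism $\varphi$ of $Z$. Replacing $\alpha$ by $f\mapsto\alpha(f\circ\varphi^{-1})$, we may assume that it fixes $C(Z)$ pointwise. Then $\tau(\alpha(f)(x))=\tau(f(x))$ for all $f$ and all $x\in Z$. Applied to $f^*f$, this shows that $\alpha(f)(x)=0$ if and only if $f(x)=0$. Hence $\alpha_x(f(x))=\alpha(f)(x)$ defines a trace-preserving $*$-isomorphism $\alpha_x:P\to\N_x$. Taking $f$ constant shows that $\|\alpha_n(b)-\alpha_\infty(b)\|_2\to0$ for all $b\in P$. Put $\theta_n=\alpha_n\circ\alpha_\infty^{-1}$.
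\end{proof}

The second lemma is a form of the estimate behind Murray and von Neumann's proof that free group factors do not have property Gamma \cite{MvN}. We shorten the computation by using three generators and the pigeonhole principle, in the spirit of Powers' averaging argument \cite{Powers}.

\begin{lemma}\label{lem:words}
Let $G=\F_3*K$ for some group $K$, and let $u_1,u_2,u_3\in LG$ be the unitaries given by the free generators $g_1,g_2,g_3$ of $\F_3$. Then
\begin{equation}\label{eq:words}
\|a-\tau(a)1\|_2\leq 5\max_{i}\|[u_i,a]\|_2,\qquad a\in LG.
\end{equation}
In particular, $LG$ is a factor.
\end{lemma}
\begin{proof}
We may assume that $\tau(a)=0$ and $\|a\|_2=1$, and view $a$ as a unit vector in $\ell^2(G\setminus\{e\})$. Let $S_i\subseteq G$ consist of the reduced words beginning with a non-zero power of $g_i$. These three sets are disjoint. So for some $i$ we have $a=\xi+\eta$, with $\xi$ supported in $S_i$ and $\eta$ supported outside $S_i\cup\{e\}$, where $\|\xi\|_2^2\leq\frac13$ and $\|\eta\|_2^2\geq\frac23$.

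If $w\notin S_i\cup\{e\}$, then $g_iwg_i^{-1}\in S_i$, because the first letter of $w$ is not cancelled. Thus $u_i\eta u_i^*\perp\eta$, and so
\[
\langle a-u_iau_i^*,\eta\rangle=\|\eta\|_2^2-\langle u_i\xi u_i^*,\eta\rangle .
\]
The Cauchy--Schwarz inequality now gives
\[
\|[u_i,a]\|_2=\|a-u_iau_i^*\|_2\geq\|\eta\|_2-\|\xi\|_2\geq\frac{\sqrt2-1}{\sqrt3}>\frac15.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $N=L(\F_3*K)$ be a subfactor of a finite factor $M$. If $u_1,u_2,u_3$ commute with a non-scalar element $v\in M$, then $\N(N\subseteq M)$ is not locally trivial.
\end{theorem}
\begin{proof}
Otherwise, take $\theta_n$ from Lemma \ref{lem:iso} and apply \eqref{eq:words} to $\theta_n^{-1}(v)$. Since $\theta_n$ preserves the trace and $[u_i,v]=0$, we obtain
\[
\|v-\tau(v)1\|_2\leq5\max_i\|[\theta_n(u_i),v]\|_2\leq10\|v\|\max_i\|\theta_n(u_i)-u_i\|_2\longrightarrow0 .
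\]
So $v$ is a scalar, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The fibres are $L\F_\infty$ and $M_2(L\F_\infty)$, which are isomorphic by \eqref{eq:voi}. Write $\F_\infty=\F_3*\F_\infty$ and apply Theorem \ref{thm:obstruction} with $v=\diag(1,-1)$.
\end{proof}

For a different fibre, even \eqref{eq:voi} can be dispensed with.

\begin{example}\label{ex:group}
Let $G$ be the group with generators $a_k,b_k,c_k,z_k$ for $k\geq0$, subject only to the relations that $z_k$ commutes with all generators of index greater than $k$. The presentation shows that
\begin{equation}
G=\langle a_0,b_0,c_0\rangle*(\langle z_0\rangle\times H)=\F_3*(\mathbb{Z}\times H),
\end{equation}
where $H$ is defined in the same way using the indices $k\geq1$. Shifting indices gives $H\cong G$, so every fibre of $\N(LH\subseteq LG)$ is isomorphic to the $\mathrm{II}_1$ factor $LG$. The unitary given by $z_0$ commutes with $LH$. By Theorem \ref{thm:obstruction}, the bundle is not locally trivial.
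\end{example}

\begin{remark}\label{rem:full}
The same argument shows that $\N(N\subseteq M)$ is not locally trivial whenever $N$ is a full factor and $N'\cap M$ contains a non-scalar element $v$; cf.\ \cite[Corollary 4.5]{Mom}. Indeed, the bounded sequence $\theta_n^{-1}(v)$ would stay at a fixed positive $\|\cdot\|_2$-distance from $\C1$, while
\[
\|[a,\theta_n^{-1}(v)]\|_2=\|[\theta_n(a)-a,v]\|_2\longrightarrow0,\qquad a\in N.
\]
By definition, a full factor has no such sequence.
\end{remark}

\section{The relation with uniform $w$-spectral gap}\label{sec:gap}
Let $N\subseteq M$ be finite factors and let $\N$ be as in \eqref{eq:sub}.

\begin{definition}[{\cite[Remark 2.2]{Popa}, \cite[Definition 3.1]{Mom}}]
The subfactor $N$ has \emph{$w$-spectral gap in $M$} if each $\varepsilon>0$ admits a finite $F\subseteq\U(N)$ and $\delta>0$ such that, for $a\in(M)_1$,
\begin{equation}\label{eq:wgap}
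\max_{u\in F}\|[u,a]\|_2<\delta\implies\|a-E_{N'\cap M}(a)\|_2<\varepsilon,
\end{equation}
where $E_{N'\cap M}$ is the trace-preserving expectation. The bundle $\N$ has \emph{uniform $w$-spectral gap} if each $\varepsilon>0$ admits a finite $F\subseteq\U(\N)$ and $\delta>0$ such that, for $f\in(\N)_1$,
\begin{equation}\label{eq:ugap}
\max_{u\in F}\|[u,f]\|_{2,X}<\delta\implies\|f-E(f)\|_{2,X}<\varepsilon.
\end{equation}
\end{definition}

The next proof uses only constant functions and a cut-off function. Both devices appear in \cite[Example 3.3 and Proposition 3.8]{Mom}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $(*)$ be the condition defining $w$-spectral gap, with $E_{N'\cap M}(a)$ replaced by $\tau(a)1$ in \eqref{eq:wgap}. Under $(*)$, every contraction in $N'\cap M$ is a scalar. Hence $(*)$ holds if and only if $N'\cap M=\C1$ and $N$ has $w$-spectral gap in $M$.

If $(*)$ holds, regard the elements of $F$ as constant functions. Applying $(*)$ at each point of the compact space $X$ gives \eqref{eq:ugap}.

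Conversely, fix $\varepsilon>0$ and let $F\subseteq\U(\N)$ and $\delta$ satisfy \eqref{eq:ugap}. As $Y$ is not open, some $y\in Y$ lies in the closure of $X\setminus Y$. The open set
\[
V=\{x\in X\setminus Y\mid \max_{u\in F}\|u(x)-u(y)\|_2<\delta/4\}
\]
is then non-empty. Choose a continuous $h:X\to[0,1]$ that vanishes outside $V$ and attains the value $1$. Suppose that $a\in(M)_1$ satisfies $\max_{u\in F}\|[u(y),a]\|_2<\delta/4$. Then $ha\in(\N)_1$, and $\|[u,ha]\|_{2,X}\leq3\delta/4$ for $u\in F$. Therefore
\[
\|a-\tau(a)1\|_2=\|ha-E(ha)\|_{2,X}<\varepsilon .
\]
So $(*)$ holds with the set $\{u(y)\mid u\in F\}\subseteq\U(N)$ and the constant $\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $P$ and $Q$ be copies of $L\F_\infty$. The diagonal embedding $P\subseteq M_2(P)$ induces an inclusion of tracial free products
\begin{equation}
N=P*Q\subseteq M_2(P)*Q=M.
\end{equation}
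Here $N=L(\F_\infty*\F_\infty)$, and \eqref{eq:voi} gives a trace-preserving isomorphism $M\cong P*Q$ that is the identity on $Q$. So all fibres of $\N=\N(N\subseteq M)$ are isomorphic to $L\F_\infty$. The first three free generators of $P$ commute with $\diag(1,-1)\in M_2(P)$. Hence $\N$ is not locally trivial, by Theorem \ref{thm:obstruction}.

Now let $w_1,w_2,w_3$ be the first three free generators of $Q$. Through the isomorphism $M\cong P*Q$, Lemma \ref{lem:words} gives $\|a-\tau(a)1\|_2\leq5\max_i\|[w_i,a]\|_2$ for all $a\in M$. Since $w_i\in N$, the constant functions $w_i$ are unitaries in $\N$. Taking the supremum over $X=\mathbb{N}\cup\{\infty\}$, we get
\begin{equation}
\|f-E(f)\|_{2,X}\leq5\max_i\|[w_i,f]\|_{2,X},\qquad f\in\N.
\end{equation}
This proves \eqref{eq:ugap} with $\delta=\varepsilon/5$, even without a bound on $\|f\|$.
\end{proof}

\begin{remark}
Some information about central sequences, such as Lemma \ref{lem:words}, is unavoidable in Theorem \ref{thm:A}, because $\N(P\subseteq M_2(P))$ is trivial for every McDuff $\mathrm{II}_1$ factor $P$. To see this, write $P=Q\mathbin{\bar\otimes}\bigotimes_{k\geq1}M_2(\C)$. Let $\theta_n:P\to M_2(\C)\otimes P$ be the isomorphism that moves the $n$-th matrix factor to the front and shifts the later ones down by one. It agrees with the diagonal embedding on $Q$ and on the first $n-1$ matrix factors, so $\|\theta_n(a)-a\|_2\to0$ for all $a\in P$. Consequently, a bounded sequence $(a_n)$ in $P$ converges to $a\in P$ in $\|\cdot\|_2$ if and only if $(\theta_n(a_n))$ does. Applying $\theta_n$ at $n$ and the identity at $\infty$ therefore defines an isomorphism $C_\sigma(\mathbb{N}\cup\{\infty\},P)\to\N(P\subseteq M_2(P))$.
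\end{remark}

\end{document}
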